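\documentclass[aps,pra,10pt,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Ginzburg-Landau Theory for the Jaynes-Cummings-Hubbard Model\\ beyond Quartic Order: Error Bound and Speed Limit for Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Ginzburg-Landau theory of the Jaynes-Cummings-Hubbard model to all orders in the order parameter and bound all higher orders in the hopping $\kappa$. To this end we show that its Dyson resummation, with the single-cavity propagator replaced by $1+2g^2t^2$, majorizes the exact response in operator norm. Here $g$ is the atom-photon coupling. For product initial states we prove that the first-order equation of motion reproduces the exact order parameter up to an explicit error of order $z\kappa^2$, where $z$ is the coordination number, uniformly in the amplitude, the currents and the volume. Furthermore, the exact sound velocity of light is at most of order $\kappa+(\kappa g^2)^{1/3}$ at every temperature, density and detuning. As a state-independent speed limit the cube-root law is optimal: at weak hopping the undriven lattice in two or more dimensions transmits a bit with velocity $0.47\,(\kappa g^2)^{1/3}$.
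\end{abstract}

\maketitle

\section{Introduction}

Arrays of coupled cavities make it possible to study strongly correlated many-body physics with light \cite{Cavities}. Their simplest description is the Jaynes-Cummings-Hubbard (JCH) model, in which polaritons form either a Mott insulator or a superfluid. As the model is not solvable, its collective dynamics is known mainly from approximations. It is therefore important to know how large their errors are, and which statements survive at all orders.

\subsection{Hopping Expansions}

Nietner and Pelster \cite{NP} transferred the effective action approach of Ref.~\cite{Bradlyn} to the JCH model. They calculated the action to first order in the hopping and to fourth order in the order parameter, and obtained from it the phase boundary, the excitation spectra and the sound velocity. The omitted terms were not estimated, and the authors note that their results fail deep in the superfluid phase. Further information comes from mean-field and slave-boson theories \cite{Koch,SB2010}, higher-order hopping expansions \cite{SB2009,Heil}, and the mapping to the Dicke model \cite{SBK}. None of these treatments bounds its error.

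\subsection{Rigorous Bounds}

For the Bose-Hubbard model, Farhat, P\'erice and Petrat \cite{FPP} derived the mean-field dynamics in large dimension $d$. For repulsive interactions their trace-norm error is of order $d^{-1/2}e^{C(1+t^7)}$ and requires a bound on moments of the particle number. Lieb-Robinson bounds \cite{LR} for that model also need assumptions on the occupation \cite{EL}.

For spins coupled linearly to bosons, J\"unemann et al.\ \cite{Jue} proved a state-independent Lieb-Robinson bound, which is the closest earlier result. Its growth rate is $\nu_0+\mathrm{const}\cdot g^2/\nu_0$, where $\nu_0$ is an admissible rate for the free bosons. For the JCH model with $\kappa\ll g$ this gives at best a velocity of order $g/\ln(g/\kappa)$. We replace this by the optimal order $(\kappa g^2)^{1/3}$.

\subsection{Outline of the Paper}

Section II introduces the model. In Section III we write down the first-order equation of motion to all orders in the order parameter, derive a majorant for the complete hopping expansion (Result 1), and bound the error of the equation of motion (Result 2). Section IV treats the sound velocity, first at arbitrary amplitude and then to all orders in the hopping, and states that the speed limit is optimal (Result 3). Two longer arguments are given in the appendices.

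\section{The model}

We set $\hbar$ and the lattice constant to one and consider
\begin{equation}\label{H}
H=\sum_x\big[(\omega-\mu)n_x+\Delta\,\sigma_x^\dagger\sigma_x+g(a_x\sigma_x^\dagger+a_x^\dagger\sigma_x)+j_x(t)a_x^\dagger+j_x^*(t)a_x\big]-\kappa\sum_{x,y}\mathsf A_{xy}a_x^\dagger a_y .
\end{equation}
Here $\sigma_x$ lowers the atom in cavity $x$, $n_x=a_x^\dagger a_x+\sigma_x^\dagger\sigma_x$, and $\kappa,g>0$. The currents $j_x(t)$ are arbitrary continuous functions, and $\mathsf A$ is the adjacency matrix. We write $y\sim x$ for neighbors and put $J=z\kappa$.

The lattice is either a finite graph of maximal degree $z$, or $\mathbb Z^d$ with $z=2d$. In the latter case atoms and currents occupy an arbitrary finite set $S$ of cavities. No bound will depend on $S$.

A rotation generated by $\sum_x n_x$ removes the term proportional to $\omega-\mu$ and only changes the phases of $a_x$, $\sigma_x$ and $j_x$. We work in this frame, except when we discuss spectra.

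All Hamiltonians below consist of number-conserving hopping and of terms at most linear in the boson operators, with bounded coefficients. Their propagators preserve the common domain of all powers of the total boson number, and operator identities are understood on this domain. States are assumed to have finite photon-number moments. The symbol $a^\#$ stands for $a$ or $a^\dagger$.

\section{Effective Action}

\subsection{Single-Cavity Functional}

To first order in $\kappa$, the effective action is the sum of the single-cavity effective actions and the hopping term $-\kappa\sum\mathsf A_{xy}\Psi_x^*\Psi_y$. Reference \cite{NP} keeps the quadratic and quartic parts of the former. The stationarity condition says that each cavity responds to the current $j_x-\kappa\sum_{y\sim x}\Psi_y$, and this can be imposed without any truncation in $\Psi$.

We do so in real time, as in Ref.~\cite{Grass}. Let $V(t,s)$ be the propagator of
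\begin{equation}
h[f]=\Delta\,\sigma^\dagger\sigma+g(a\sigma^\dagger+a^\dagger\sigma)+f(t)a^\dagger+f^*(t)a .
\end{equation}
For an initial state $\rho_x$ define $\mathcal A_x[f](t)=\mathrm{Tr}\,\rho_xV(t,0)^\dagger aV(t,0)$. The equation of motion is
\begin{equation}\label{GL}
\Psi_x(t)=\mathcal A_x\Big[j_x-\kappa\sum_{y\sim x}\Psi_y\Big](t).
\end{equation}
This is the time-dependent Gutzwiller equation. For thermal $\rho_x$, the linear and cubic terms of $\mathcal A_x$ are the real-time counterparts of the coefficients $a_2^{(0)}$ and $a_4^{(0)}$ of Ref.~\cite{NP}.

The Heisenberg equation gives
\begin{equation}
O_s:=V(t,s)^\dagger aV(t,s)=a-i\int_s^tf\,ds'+O_s',\qquad
O'_s=-ig\int_s^tV(s',s)^\dagger\sigma V(s',s)\,ds' .
\end{equation}
Displacing $a$ by $\alpha$ changes $h[f]$ only by a number and by the bounded term $g(\alpha\sigma^\dagger+\alpha^*\sigma)$. By the Dyson series in $\alpha$, a $k$-fold commutator of $V(s',s)^\dagger\sigma V(s',s)$ with operators $a^\#$ therefore has norm at most $[2g(s'-s)]^k$. Hence, for every $f$,
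\begin{equation}\label{local}
\|[a^\#,O'_s]\|\le g^2(t-s)^2,\qquad \|[a^\#,[a^\#,O'_s]]\|\le\tfrac43g^3(t-s)^3 .
\end{equation}
Duhamel's formula then yields
\begin{equation}\label{Lip}
\big|\mathcal A_x[f](t)-\mathcal A_x[f'](t)\big|\le\int_0^tm(t-s)\,|f(s)-f'(s)|\,ds,\qquad m(t)=1+2g^2t^2 .
\end{equation}
In particular, Eq.~\eqref{GL} has a unique solution for all times.

\subsection{Majorant of the Hopping Expansion}

We now show that the same kernel $m$ controls the exact dynamics. Let $B$ act on a single cavity $x$. We allow $B=a_x$, with $w^0=0$, or a bounded $B$, with $w^0=2\|B\|$. In both cases we assume that $u^0=\max_\#\|[a_x^\#,B]\|$ is finite. With the exact propagator $U$, put $B_\tau=U(t,t-\tau)^\dagger BU(t,t-\tau)$, so that $\partial_\tau B_\tau=i[H,B_\tau]$.

A direct estimate contains a loop from a photon to its atom and back to the same photon. This loop produces a growth rate of order $g$, although it transports nothing. To remove it, we attach two auxiliary oscillators $b_y,e_y$ to each atom and set
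\begin{equation}
\zeta_y=b_y+e_y^\dagger,\qquad c_y=a_y+e_y^\dagger,\qquad
\tilde H=H+g\sum_y(\zeta_y\sigma_y^\dagger+\zeta_y^\dagger\sigma_y).
\end{equation}
Such combinations are familiar from back-action evasion \cite{TC}.

The operators $\zeta_y,\zeta_y^\dagger$ commute with each other and with $\tilde H$. Thus $\tilde H$ is a direct integral over the values $\zeta_y\in\mathbb C$, and $H$ is its member at $\zeta=0$. The propagator is norm continuous in $\zeta$. Norm bounds on commutators of the extended $B_\tau$ with photon or atom operators therefore hold at $\zeta=0$ as well. We use $\tilde H$ for the rest of the derivation.

Atom $y$ and the oscillator $b_y$ enter $\tilde H$ only through
\begin{equation}
h_y=\Delta\,\sigma_y^\dagger\sigma_y+g\big[\sigma_y^\dagger(c_y+b_y)+\mathrm{h.c.}\big].
\end{equation}
Moreover,
\begin{equation}\label{comm}
[a_y,\tilde H]=j_y-\kappa\sum_{y'\sim y}a_{y'}+g\sigma_y,\qquad
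[c_y,\tilde H]=j_y-\kappa\sum_{y'\sim y}a_{y'} .
\end{equation}
The atom has dropped out of the second commutator, and this is what removes the loop.

We also introduce a spare atom $\sigma'$ and a spare oscillator $b'$, on which $B_\tau$ acts trivially. Let $P_y$ be the unitary that exchanges them with $\sigma_y$ and $b_y$. We monitor
\begin{equation}
u_y=\max_\#\|[a_y^\#,B_\tau]\|,\qquad
\tilde u_y=\max_\#\|[c_y^\#,B_\tau]\|,\qquad
w_y=\|B_\tau-P_yB_\tau P_y\| .
\end{equation}
For an empty cavity we put $w_y=0$. These norms are bounded uniformly in $y$ on finite time intervals. Indeed, the Heisenberg equations for $a_y$ and $e_y$ are linear with bounded inhomogeneities, so the evolved operators are linear in the boson operators up to numbers and bounded terms. Since $P_yB_\tau P_y$ commutes with every operator $A_y$ of atom $y$, we have
\begin{equation}\label{atom}
\|[A_y,B_\tau]\|\le2\|A_y\|\,w_y .
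\end{equation}

Now put $h'=P_yh_yP_y$. Then $\tilde H+h'$ commutes with $P_y$, and
\begin{equation}
[h',B_\tau]=g\big(\sigma'^\dagger[c_y,B_\tau]+\sigma'[c_y^\dagger,B_\tau]\big).
\end{equation}
This is an off-diagonal block matrix in the spare atom, with norm $g\tilde u_y$. The difference $Z=B_\tau-P_yB_\tau P_y$ obeys
\begin{equation}
\partial_\tau Z=i[\tilde H+h',Z]-i[h',B_\tau]+iP_y[h',B_\tau]P_y .
\end{equation}
For $O=a_y^\#$ or $c_y^\#$, the Jacobi identity gives
\begin{equation}
\partial_\tau[O,B_\tau]=i[\tilde H,[O,B_\tau]]+i[[O,\tilde H],B_\tau].
\end{equation}
In both equations the first term on the right generates a unitary conjugation and preserves the norm. With Eqs.~\eqref{comm} and \eqref{atom} we obtain
\begin{align}
w_y(\tau)&\le w^0\delta_{yx}+2g\int_0^\tau\tilde u_y\,ds,\qquad
\tilde u_y(\tau)\le u^0\delta_{yx}+\kappa\int_0^\tau(\mathsf Au)_y\,ds,\notag\\
u_y(\tau)&\le u^0\delta_{yx}+\int_0^\tau\big[\kappa(\mathsf Au)_y+2gw_y\big]ds .
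\end{align}
Eliminating $\tilde u$ and then $w$ leads to
\begin{align}
w_y(\tau)&\le(w^0+2g\tau u^0)\delta_{yx}+\kappa\int_0^\tau2g(\tau-s)\,(\mathsf Au)_y(s)\,ds,\label{wV}\\
u_y(\tau)&\le\big[m(\tau)u^0+2g\tau w^0\big]\delta_{yx}+\kappa\int_0^\tau m(\tau-s)\,(\mathsf Au)_y(s)\,ds .\label{uV}
\end{align}

Define a symmetric matrix $\Pi(t)$, with nonnegative and nondecreasing entries, by
\begin{equation}\label{Pi}
\Pi(t)=\mathbb I+\kappa\,\mathsf A\int_0^tm(t-s)\,\Pi(s)\,ds .
\end{equation}
This is the Dyson resummation of Ref.~\cite{NP} with $a_2^{(0)}$ replaced by $m$. Put
\begin{equation}
L=1+2gt,\qquad F_B=L^2u^0+Lw^0 .
\end{equation}
For $\tau\le t$, the coefficients of $\delta_{yx}$ in Eqs.~\eqref{wV} and \eqref{uV} are at most $F_B$. Iterating Eq.~\eqref{uV} gives $u_y(\tau)\le F_B\Pi_{yx}(\tau)$. Since $2gs\le m(s)$, Eq.~\eqref{wV} gives the same bound for $w_y$. We have proved the following.

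\medskip\noindent\textbf{Result 1.} \emph{For all parameters and currents, the exact Heisenberg operator $B(s)$ satisfies, for $0\le s\le t$,}
\begin{equation}\label{R1}
\|[a_y^\#,B(s)]\|\le F_B\,\Pi_{yx}(t),\qquad
\|[A_y,B(s)]\|\le2\|A_y\|\,F_B\,\Pi_{yx}(t).
\end{equation}
\medskip

The row sums of $\Pi$ are bounded by the solution of $\pi(t)=1+J\int_0^tm(t-s)\pi(s)\,ds$. Let $\lambda$ be the positive root of $J\int_0^\infty m(s)e^{-\lambda s}ds=1$, that is,
\begin{equation}\label{lambda}
\lambda^3=J(\lambda^2+4g^2),\qquad\text{so that}\qquad\lambda\le J+(4g^2J)^{1/3}.
\end{equation}
As $m$ is increasing,
\begin{equation}
1+J\int_0^tm(s)e^{\lambda(t-s)}ds=e^{\lambda t}+1-J\int_0^\infty m(t+s)e^{-\lambda s}ds\le e^{\lambda t}.
\end{equation}
Hence $\pi(t)\le e^{\lambda t}$.

\subsection{Remainder of the Ginzburg-Landau Theory}

Consider a finite lattice and an initial product state $\rho=\bigotimes_x\rho_x$ with
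\begin{equation}\label{nu}
\langle a_x^\dagger a_x\rangle-|\langle a_x\rangle|^2\le\nu^2\qquad\text{for all }x .
\end{equation}
This includes the mean-field equilibrium states of both phases at any temperature. The amplitude $\langle a_x\rangle$ is not restricted.

Let $\psi_x(t)$ be the exact order parameter, and take $f=j_x-\kappa\sum_{y\sim x}\psi_y$ in the definition of $O_s$. The expectation of $O_s$ in the exact state at time $s$ equals $\mathcal A_x[f](t)$ at $s=0$ and $\psi_x(t)$ at $s=t$. Differentiating it with respect to $s$ gives
\begin{equation}\label{res}
\psi_x(t)-\mathcal A_x[f](t)=-i\kappa\sum_{y\sim x}\int_0^t\Big\langle(a_y-\psi_y)^\dagger[a_x,O'_s]+[a_x^\dagger,O'_s](a_y-\psi_y)\Big\rangle_s\,ds .
\end{equation}
Up to complex conjugation, both terms are covariances of $a_y$ with an operator $X$ of cavity $x$. By Eq.~\eqref{local},
\begin{equation}
F_X\le\tfrac43g^3t^3L^2+2g^2t^2L\le2g^2t^2L^3,\qquad F_{a_y}=L^2 .
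\end{equation}

Appendix A shows that the commutator bounds \eqref{R1} control covariances in $\rho$. Each of the two covariances is thereby at most
\begin{equation}
(2\nu+4)^2F_{a_y}F_X\,\big(\Pi(t)^2\big)_{xy}.
\end{equation}
Only $y\ne x$ occurs, and the diagonal entries of $\Pi^2$ are at least one. Since $\pi-1\le JtL^2\pi$, we find
\begin{equation}
\sum_{y\sim x}(\Pi^2)_{xy}\le\pi^2-1\le2\pi(\pi-1)\le2JtL^2e^{2\lambda t}.
\end{equation}
The modulus of Eq.~\eqref{res} is therefore at most $R(t)e^{2\lambda t}$, where $R(t)=32(\nu+2)^2z\kappa^2g^2t^4L^7$.

By Eq.~\eqref{Lip}, the error $\mathcal E(t)=\max_x|\psi_x(t)-\Psi_x(t)|$ obeys
\begin{equation}
\mathcal E(t)\le R(t)e^{2\lambda t}+J\int_0^tm(t-s)\,\mathcal E(s)\,ds .
\end{equation}
Now $R$ is increasing and $J\int_0^\infty m(s)e^{-2\lambda s}ds\le1/2$. Thus $\sup_{s\le t}\mathcal E(s)e^{-2\lambda s}\le2R(t)$, which gives the following.

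\medskip\noindent\textbf{Result 2.} \emph{For every finite lattice, every detuning, arbitrary currents and every product state obeying Eq.~\eqref{nu}, the solution of Eq.~\eqref{GL} satisfies}
\begin{equation}\label{R2}
\max_x\big|\langle a_x(t)\rangle-\Psi_x(t)\big|\le64\,(\nu+2)^2\,z\kappa^2\,g^2t^4(1+2gt)^7\,e^{2\lambda t}.
\end{equation}
\medskip

At fixed $z$ and $t$ the error is of second order in $\kappa$, which is the first order omitted from the action. At fixed $J$ it is of order $1/z$, and it tends to zero for times up to any fixed fraction, smaller than one, of $(\ln z)/2\lambda$. The right-hand side does not involve the size of the order parameter, so no proximity to the phase boundary is needed.

\section{Results}

\subsection{Sound Velocity at Arbitrary Amplitude}

We first linearize Eq.~\eqref{GL} on the cubic lattice around its superfluid ground state. We return to the original frame, write $a=(q+ip)/\sqrt2$, and put $\bar q=\sqrt2\,\Psi>0$. We assume that the minimum of the mean-field energy is nondegenerate apart from its phase.

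Let $\chi_{AB}(E)$ be the susceptibilities of the single-cavity Hamiltonian $h$ in the mean field $-J\bar q\,q$. The spectrum follows from $\det[1-J(\mathbf k)\chi(E)]=0$ in the $(q,p)$ plane, with $J(\mathbf k)=2\kappa\sum_i\cos k_i$. Inserting the identity $i[h,n]=J\bar q\,p$ into the spectral sums gives
\begin{equation}
\chi_{pp}=\frac1J+\frac{E^2\chi_{nn}}{J^2\bar q^2},\qquad
\chi_{qp}=-\chi_{pq}=\frac{iE\chi_{qn}}{J\bar q}.
\end{equation}
For small $E$ and $\mathbf k$ the determinant yields $E^2=c^2\mathbf k^2$ with
\begin{equation}\label{c}
c^2=\frac{2\kappa\Psi^2}{K},\qquad
K=\Big[\chi_{nn}+\frac{J\chi_{qn}^2}{1-J\chi_{qq}}\Big]_{E=0}=\frac{\partial\langle n\rangle}{\partial\mu}.
\end{equation}
The corresponding relation for the Bose-Hubbard model is known \cite{KN}.

In the JCH model it can be bounded explicitly. Let $\delta=\omega-\mu-J>0$. Displacing $q$ by $s$ in the minimizing state raises the mean-field energy by $\delta s^2/2$ and raises $\langle n\rangle$ by $\bar qs+s^2/2$. At chemical potential $\mu+\mu'$ we choose $s=\mu'\bar q/\delta$. This gains the energy $\mu'^2\bar q^2/2\delta+\mathcal O(\mu'^3)$, so that $K\ge\bar q^2/\delta$. Hence Eq.~\eqref{GL} implies
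\begin{equation}
c^2\le\kappa\,(\omega-\mu-z\kappa)
\end{equation}
at every detuning and amplitude. The value $c=\sqrt{\kappa g}$ found in Ref.~\cite{SBK} at the tip of the strong-hopping Mott lobe, where $\delta=g$, saturates this inequality.

\subsection{Speed Limit to All Orders in the Hopping}

We now turn to the exact model on $\mathbb Z^d$. Multiplying Eq.~\eqref{Pi} by $e^{\pm\eta(y_1-x_1)}$ and summing over $y$ replaces $J$ by $J_\eta=2\kappa(\cosh\eta+d-1)$. Let $\lambda_\eta$ be the corresponding root of Eq.~\eqref{lambda}. Then
\begin{equation}\label{cone}
\sum_ye^{\pm\eta(y_1-x_1)}\,\Pi_{yx}(t)\le e^{\lambda_\eta t}.
\end{equation}
By Result 1, all commutators decay exponentially outside the cone $|y_1-x_1|\le vt$, where $v=\min_{\eta>0}\lambda_\eta/\eta$. The choice $\eta=3$ gives
\begin{equation}\label{v}
v\le\tfrac23\Big[D\kappa+(D\kappa g^2)^{1/3}\Big],\qquad D=d+9.1 .
\end{equation}

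Let $C(x,t)=\langle[a_x(t),a_0^\dagger]\rangle$ be the exact commutator function of a translation-invariant equilibrium state with finite photon density. It is obtained as a pointwise limit of finite lattices, possibly with a symmetry-breaking current that is finally removed. Our bounds pass to this limit:
\begin{equation}\label{Cb}
|C(x,t)|\le(1+2g|t|)^2\,e^{\lambda_\eta|t|-\eta|x_1|}.
\end{equation}
This restricts the exact spectra in both phases.

A sound mode means that, for some power $\beta$, the rescaled function $s^\beta C(x/s,t/s)$ converges as a distribution for $s\to0$, and that the support of the limit contains the points $|x_1|=c|t|$ of the first axis. An example is a limit whose Fourier transform comes from poles at $E=\pm c|\mathbf k|$. By Eq.~\eqref{Cb}, the rescaled function is exponentially small in $1/s$ for $|x_1|>v|t|$. Hence \emph{every exact sound mode has $c\le v$, at every temperature, density and detuning.}

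Next, suppose that the Fourier transform of $C$ has the form $Z(\mathbf k)\,\delta(E-E(\mathbf k))$ in some open set, with $E(\mathbf k)$ smooth and $Z$ continuous and nonzero. This describes a sharp particle or hole band of the Mott phase. Multiplication by a smooth cutoff supported in this set produces a wave packet. The packet is the convolution of $C$ with a rapidly decaying function, so its weight outside any wider cone tends to zero as $t\to\infty$. On the other hand, the distribution of $x_1/t$ in the packet converges to that of $\partial E/\partial k_1$. Therefore $|\partial E/\partial k_1|\le v$ on every such band.

\subsection{Optimality of the Speed Limit}

For $\kappa\ll g$, the bound \eqref{v} is much larger than the photon group velocity $2\kappa$. The construction in Appendix B shows that this is not an artifact of the proof.

\medskip\noindent\textbf{Result 3.} \emph{Fix $d$ and $\epsilon>0$, and let $\kappa/g$ be sufficiently small, depending only on $d$ and $\epsilon$. For every $r\ge1$ there are Pauli operators $X_0$ at the origin and $Y_r$ at $r\mathbf e_1$, and a time}
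\begin{equation}
t_r\le(1+\epsilon)\,r\,\big(3\pi/\kappa g^2\big)^{1/3},
\end{equation}
\emph{with the following property. For every detuning, and every finite set $S$ of atoms containing the segment from $0$ to $r\mathbf e_1$,}
\begin{equation}
\|[Y_r(t_r),X_0]\|=2 .
\end{equation}
\emph{For $d\ge2$ this holds without any currents. For $d=1$ it holds for the supremum over the currents.}
\medskip

The value $2$ is the largest possible one. As $\kappa/g\to0$, the best state-independent velocity thus lies between $(3\pi)^{-1/3}\approx0.47$ and $\frac23D^{1/3}$ times $(\kappa g^2)^{1/3}$. For $d=3$ the upper constant is below $1.54$.

The states that realize Result 3 are highly excited and squeezed, and we do not claim that equilibrium sound is equally fast. For comparison we give a mean-field estimate. At resonance and large filling $n$, the center of a Mott lobe has $a_2^{(0)}(E)\approx nU/(U^2/4-E^2)$ with $U=g/(4n^{3/2})$. The tip then lies at $J\approx U/4n$, where $c\approx2\sqrt z\,n\kappa\propto\kappa^{3/5}g^{2/5}$. This also exceeds any fixed multiple of $\kappa$, but stays below Eq.~\eqref{v}.

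\section{Conclusion}

We have removed the quartic truncation from the Ginzburg-Landau dynamics of the JCH model and bounded all omitted hopping contributions by an explicit term of order $z\kappa^2$, uniformly in the amplitude and the volume. The first-order resummation, with the universal kernel $1+2g^2t^2$, also majorizes the exact response. This limits the exact sound and quasi-particle velocities by Eq.~\eqref{v}, and the cube-root law is optimal among state-independent bounds.

Two questions remain open. The error bound \eqref{R2} concerns product initial states and finite times, so it neither covers the exact Gibbs state nor locates the exact phase boundary. Furthermore, it is not known whether the largest exact equilibrium sound velocity follows the mean-field law $\kappa^{3/5}g^{2/5}$.

\appendix

\section{Covariances in Product States}

Let $\rho$ be a product state obeying Eq.~\eqref{nu}. Suppose that $\|[a_y^\#,B]\|\le s_y$ and $\|[A_y,B]\|\le2\|A_y\|s_y$ for all $y$ and all atomic operators $A_y$, and that $B'$ satisfies the same conditions with $s'_y$. We show that
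\begin{equation}\label{cov}
\big|\langle B^\dagger B'\rangle-\langle B^\dagger\rangle\langle B'\rangle\big|\le(2\nu+4)^2\sum_ys_ys'_y .
\end{equation}

The first step is the Efron-Stein argument \cite{ES}. Put $\|B\|_\rho^2=\mathrm{Tr}\,\rho B^\dagger B$, and let $\mathsf E_y$ be the partial expectation over cavity $y$. For this norm the $\mathsf E_y$ are commuting orthogonal projections. After ordering the sites,
\begin{equation}
1-\prod_y\mathsf E_y=\sum_y(1-\mathsf E_y)\prod_{y'<y}\mathsf E_{y'} .
\end{equation}
The covariance is thus at most $\sum_y\|B-\mathsf E_yB\|_\rho\|B'-\mathsf E_yB'\|_\rho$. It remains to find an operator that acts trivially on cavity $y$ and lies within distance $(2\nu+4)s_y$ of $B$.

Let $\bar B$ be the average of $B$ under conjugation by the identity and the three Pauli matrices of atom $y$. It commutes with this atom, $\|B-\bar B\|\le\frac32s_y$, and $\|[a_y^\#,\bar B]\|\le s_y$.

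Put $\tilde a=a_y-\langle a_y\rangle$, add an oscillator $\hat f$ in its vacuum, and define $W_\theta=\exp[\theta(\tilde a^\dagger\hat f-\hat f^\dagger\tilde a)]$. Then
\begin{equation}
\partial_\theta\big(W_\theta^\dagger\bar BW_\theta\big)=W_\theta^\dagger\big([\bar B,\tilde a^\dagger]\hat f-[\bar B,\tilde a]\hat f^\dagger\big)W_\theta .
\end{equation}
Since $W_\theta^\dagger\hat fW_\theta=\hat f\cos\theta-\tilde a\sin\theta$, the $\rho$-norm of this derivative is at most $s_y(1+2\nu\sin\theta)$. At $\theta=\pi/2$ the rotated operator acts trivially on cavity $y$. Its distance from $B$ is at most $(\frac32+\frac\pi2+2\nu)s_y\le(2\nu+4)s_y$, which proves Eq.~\eqref{cov}.

\section{Fast Transmission of a Bit}

Write $\mathcal C=\|[Y_r(t),X_0]\|$. We use three facts.

(i) Let $\alpha$ be a square-summable solution of $i\dot\alpha=-\kappa\mathsf A\alpha+j$. Displacing the photon field by $\alpha$ replaces the currents by atomic drives $g(\alpha_x\sigma_x^\dagger+\mathrm{h.c.})$ and leaves $\mathcal C$ unchanged. As these drives are bounded perturbations, $\mathcal C$ is continuous in them with respect to the $L^1$ norm on $S\times[0,t]$.

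(ii) Let some atoms feel additional static fields proportional to $\Omega$, and pass to the frame rotating with these fields. For $\Omega\to\infty$ the propagator converges strongly to the one in which each atomic operator is replaced by its part commuting with the field. Indeed, in the interaction picture of the hopping, the Dyson series converges on states of finite photon number uniformly in $\Omega$. Its oscillating contributions vanish by the Riemann-Lebesgue lemma.

(iii) Under strong convergence of the propagators, $\mathcal C$ of the limit is at most the lower limit of $\mathcal C$.

\subsection{Drives on the Axis}

We first reduce Result 3 to a model with atoms only on the first axis and with arbitrary integrable drives. For $d=1$ this follows from (i), since currents can produce any smooth $\alpha$.

For $d\ge2$ we set $j=0$. Then $\alpha$ in (i) may be any free solution of at most exponential growth in space. To see this, truncate its initial data. The resulting solutions converge uniformly on $S\times[0,t]$, because $\mathsf A$ is bounded on exponentially weighted spaces.

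Such solutions can take prescribed polynomial values in $t$ at finitely many sites of the axis. Take $\alpha$ to depend only on $x_1$ and $x_2$, prescribe the row $x_2=0$, and let the row $x_2=-1$ vanish. The free equation determines all other rows recursively. They are polynomials of no higher degree, with at most exponentially growing coefficients.

Next we add the free solution
\begin{equation}
\Omega\,e^{iJt}\sum_{i\ge2}\gamma_ix_i ,
\end{equation}
with rationally independent real $\gamma_i$. It vanishes exactly on the axis. After a rotation by the phase $e^{iJt}$, each off-axis atom feels a static field along $X_x=\sigma_x+\sigma_x^\dagger$. By (ii), for $\Omega\to\infty$ it couples to the photons through $\frac g2X_x(a_xe^{-iJt}+\mathrm{h.c.})$, and $X_x$ is conserved.

Restricting to $X_x=1$ cannot increase $\mathcal C$. It turns these atoms into currents that do not depend on $\alpha$, and by (i) these only add a fixed drive on the axis. Polynomials are dense in $L^1$. With (iii), $\mathcal C$ of the undriven model is therefore at least the supremum of $\mathcal C$ over all drives in the reduced model.

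\subsection{Reading and Writing}

Rescale $a_x$ and $\sigma_x$ by the phases $i^{x_1+\dots+x_d}$ so that the free equation becomes $\dot a=\mathsf Ka$, with
\begin{equation}
(\mathsf Ka)_x=\kappa\sum_i\big(a_{x-\mathbf e_i}-a_{x+\mathbf e_i}\big).
\end{equation}
As $\mathsf K$ is real, the quadratures $q_x$ evolve among themselves and commute at all times. They form a quantum-mechanics-free subsystem in the sense of Ref.~\cite{TC}.

With $\sigma^\dagger=(X+iY)/2$ and $\gamma=\sqrt2g$, the atom-photon coupling is $\frac\gamma2(qX-pY)$. By (ii), a strong drive along $X$ or $Y$ during a time window leaves one of two couplings:
\begin{equation}
\text{reading: }\ \tfrac\gamma2\,[q_x-\xi_x(t)]\,X_x,\qquad
\text{writing: }\ -\tfrac\gamma2\,p_xY_x .
\end{equation}
The offset $\xi_x$ comes from an additional finite drive and is arbitrary. We choose $\Omega$ such that the fast rotation is trivial at the end of each window. By (iii), it suffices to show $\mathcal C=2$ for these couplings.

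A writing atom keeps its value of $Y_x$ and adds $-\frac\gamma2Y_x$ to $\dot q_x$. A reading atom is rotated about $X$ by the angle $\gamma\int(q_x-\xi_x)\,dt$.

Label the sites $n\mathbf e_1$ by $n$. In the window $[t_{n-1},t_n]$, with $t_0=0$ and $n=1,\dots,r$, atom $n$ reads and all other atoms write. We compare two runs, at first treating $q$ as a classical field with $q(0)=0$.

In the first run all atoms start with $Y=1$. We take $\xi_n$ equal to the value of $q_n$ in this run, so that no atom is rotated. In the second run $X_0$ is applied at the start. We choose $t_n$ such that atom $n$ is rotated by exactly $\pi$. Each atom $l$ that has been flipped adds $\gamma$ to the difference of the $\dot q_l$ in the two runs from time $t_l$ on. Hence the angle of atom $n$ is
\begin{equation}
\theta_n(t)=\gamma^2\sum_{l=0}^{n-1}\int_{t_{n-1}}^tds\int_0^{s-t_l}du\;\big(e^{\mathsf Ku}\big)_{nl}.
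\end{equation}

Put $\tau=(1+\epsilon)(3\pi/\kappa g^2)^{1/3}$. Then $J\tau\to0$ as $\kappa/g\to0$, and we may assume $eJ\tau\le1/2$. Suppose that all earlier windows have length at most $\tau$, and take $t=t_{n-1}+\tau$.

We have $\mathsf K_{n,n-1}=\kappa$, $|(\mathsf K^k)_{nl}|\le\kappa J^{k-1}$ for $k\ge1$, and $(\mathsf K^k)_{nl}=0$ for $k<n-l$. The term $l=n-1$ therefore equals $\frac16\gamma^2\kappa\tau^3[1+\mathcal O(J\tau)]$. For $l=n-i$ with $i\ge2$ we have $u\le i\tau$, so that
\begin{equation}
\big|(e^{\mathsf Ku})_{nl}\big|\le\frac\kappa J\sum_{k\ge i}\frac{(iJ\tau)^k}{k!}\le\frac{2\kappa}J\,(eJ\tau)^i .
\end{equation}
The integration region has area at most $i\tau^2$. These terms thus sum to $\gamma^2\kappa\tau^3\,\mathcal O(J\tau)$, uniformly in $n$. Altogether
\begin{equation}
\theta_n(t_{n-1}+\tau)=\pi(1+\epsilon)^3\,[1+\mathcal O(J\tau)]>\pi
\end{equation}
for small $\kappa/g$. By continuity, $\theta_n=\pi$ at some $t_n\le t_{n-1}+\tau$, and induction gives $t_r\le r\tau$.

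\subsection{Quantum Fluctuations}

Finally we restore the operator character of $q$, in the interaction picture of the hopping. Define the commuting operators
\begin{equation}
Q_n=\int_{t_{n-1}}^{t_n}\big(e^{\mathsf Ks}q\big)_n\,ds .
\end{equation}
For fixed values $Y_l$ of the writing atoms, the propagator of window $n$ is a translation of $q$ times $\exp[-iX_n(\gamma Q_n+\varphi_n)/2]$, where $\varphi_n$ is a number. Moving all translations to the left turns the $\varphi_n$ into the classical angles of the given history of $Y$ values. For the two histories constructed above, these are all $0$ and all $\pi$, respectively.

Each atom reads at most once, so different histories end in orthogonal atomic states. In either run the constructed history therefore has probability
\begin{equation}
\Big\langle\prod_{n=1}^r\cos^2(\gamma Q_n/2)\Big\rangle .
\end{equation}
This tends to one when the initial photon state is squeezed in the finitely many commuting quadratures $Q_n$. The expectation of $Y_r(t_r)$ then tends to $+1$ in the first run and to $-1$ in the second. The difference of the two expectations is at most $\mathcal C$, and $\mathcal C\le2$ always holds. This proves Result 3.

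\end{document}
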